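# Sharp Error Estimates for the Rotational Pressure-Correction Scheme on Smooth and Polyhedral Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the rotational pressure-correction scheme with BDF2 time stepping for the Stokes equations. The known convergence rate for the pressure is 3/2, and it has been an open question whether a smooth boundary restores the rate two. We prove that it does, in the $L^2$-norm at every positive time and on every $C^{1,1}$ domain. On Lipschitz polygons and polyhedra the rate is two up to the factor $|\ln\tau|^{1/2}$, and on arbitrary Lipschitz domains it is at least 7/4. All three results follow from one estimate, whose weight is the regularized distance to the nonsmooth part of the boundary. On polygons we show that the logarithmic factor is necessary and that the rate in the maximum norm cannot exceed 3/2. As a second result, we prove stability and second-order convergence of the standard BDF2 consistent splitting scheme on $C^3$ domains.

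**Keywords:** projection methods, Stokes equations, splitting error, weighted estimates, polyhedral domains

**MSC Classification:** 65M12, 65M15, 76D07

## 1 Introduction

We study splitting schemes for the Stokes problem
$$
\partial_tu-\Delta u+\nabla p=f,\quad \operatorname{div}u=0\quad\text{in }(0,T)\times\Omega,\qquad u=0\quad\text{on }(0,T)\times\Gamma, \tag{1.1}
$$
where $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. All pressures and pressure increments have mean zero.

Let $0<\tau\le1/4$, $t_n=n\tau$, $u^0=u(0)$ and $p^0=p(0)$. The *rotational pressure-correction scheme* [23, 13] reads, for $n\ge2$ and with $\varepsilon^2=2\tau/3$,
$$
\begin{aligned}
&\frac{3\tilde u^n-4u^{n-1}+u^{n-2}}{2\tau}-\Delta\tilde u^n+\nabla p^{n-1}=f(t_n),\qquad \tilde u^n|_\Gamma=0,\\
&u^n=\tilde u^n-\varepsilon^2\nabla\phi^n,\qquad \operatorname{div}u^n=0,\qquad u^n\cdot\nu|_\Gamma=0,\\
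&p^n=p^{n-1}+\phi^n-\operatorname{div}\tilde u^n .
\end{aligned}\tag{1.2}
$$
The step $n=1$ uses the quotient $(\tilde u^1-u^0)/\tau$ and $\varepsilon^2=\tau$.

For smooth solutions, Guermond and Shen [13] proved second-order convergence of the velocity in $L^2$, together with
$$
\Big(\tau\sum_n\|u(t_n)-\tilde u^n\|_{H^1(\Omega)}^2+\tau\sum_n\|p(t_n)-p^n\|_{L^2(\Omega)}^2\Big)^{1/2}\le c\tau^{3/2}. \tag{1.3}
$$
The experiments in [13, 11] show second order for the pressure on smooth geometries. On a square, the pressure error has peaks at the corners, and its maximum converges with a rate close to 3/2. It was left open whether smoothness of the boundary implies second order, and how corners affect the approximation of a smooth solution.

We answer both questions. Corollary 13 gives
$$
\|p(t_n)-p^n\|_{L^2(\Omega)}\le c\,t_n^{-1/2}
\begin{cases}
\tau^2&\text{on }C^{1,1}\text{ domains},\\
\tau^2|\ln\tau|^{1/2}&\text{on Lipschitz polygons and polyhedra},\\
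\tau^{7/4}&\text{on Lipschitz domains}.
\end{cases}\tag{1.4}
$$
The same bounds hold for the vorticity, with $t_n^{-1/4}$ in place of $t_n^{-1/2}$. Convexity is not required. Summation in time costs at most a factor $|\ln\tau|^{1/2}$, so (1.3) is improved on every Lipschitz domain.

We also prove lower bounds. On smooth and polyhedral domains, the $H^1$-error of the intermediate velocity $\tilde u^n$ has in general the exact order 7/4. On every polygon, the logarithm in (1.4) is necessary, and no rate above 3/2 holds for the pressure in the maximum norm.

Our approach is taken from Pfefferer and Vexler [21]. They raise the boundary error estimate for the finite element solution of a Neumann problem from $h^{3/2}$ to as much as $h^2|\ln h|$. Their tools are a stability estimate weighted by the regularized distance $\sqrt{\rho^2+h^2}$, and a duality argument that uses Jerison–Kenig regularity in a boundary strip.

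In (1.2), a singularly perturbed Neumann problem takes the place of the Ritz projection, and $\sqrt\tau$ takes the place of $h$. We measure the distance to the nonsmooth part of $\Gamma$ only. The weighted estimate then shows that the divergence defect of the scheme, of size $\tau^{7/4}$, is the divergence of a field with much smaller curl (Theorem 9). The duality argument converts this into a pressure estimate.

The same analysis applies to the *consistent splitting scheme* [12, 16]. With $D_\tau v^n=(3v^n-4v^{n-1}+v^{n-2})/(2\tau)$ and $p^{\star}=2p^{n-1}-p^{n-2}$, it reads
$$
\begin{aligned}
&D_\tau u^n-\Delta u^n+\nabla p^\star=f(t_n),\qquad u^n|_\Gamma=0,\\
&(\nabla\phi^n,\nabla\varphi)=(D_\tau u^n,\nabla\varphi)\quad\text{for all }\varphi\in H^1(\Omega),\\
&p^n=p^\star+\phi^n-\operatorname{div}u^n .
\end{aligned}\tag{1.5}
$$
Theorem 14 shows that (1.5) is stable and of second order on $C^3$ domains for $\tau\le\tau_0(\Omega)$. As in [13], we treat the Stokes equations without spatial discretization.

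We next comment on earlier work. Projection methods go back to Chorin and Temam; see the survey [11]. Second-order accuracy of the pressure for rotational schemes is known from normal mode analysis in geometries with flat walls [2, 22]. For consistent splitting, the first-order scheme is analyzed in [12, 16, 17], and second-order schemes are treated by normal modes in [16, 22]. Huang and Shen [14] prove stability and convergence, even for the Navier–Stokes equations, for a modified scheme with shifted difference formulas. Their result does not cover (1.5). To our knowledge, neither (1.4) nor the stability of (1.5) was known beyond special geometries.

Section 2 provides the regularity results, and Section 3 the weighted estimates. Stability is proved in Section 4 and the error estimates in Section 5. Section 6 contains the lower bounds. The generic constants $c,C>0$ never depend on $\tau$ or $n$.

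## 2 Regularity results for the divergence equation and the Leray projection

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. For complex functions, the inner product is antilinear in the second argument. Let $L^2_0$ be the subspace of functions with mean zero, let $X=H^1_0(\Omega)^d$, and let $V=\{v\in X:\operatorname{div}v=0\}$.

We denote by $Q$ the orthogonal projection of $L^2(\Omega)^d$ onto $\nabla H^1(\Omega)$, and by $P=I-Q$ the Leray projection. For $g\in L_0^2$, define $Ng\in H^1(\Omega)\cap L_0^2$ by $(\nabla Ng,\nabla\varphi)=(g,\varphi)$ for all $\varphi\in H^1(\Omega)$. For $v,w\in X$ we have
$$
\begin{gathered}
(\nabla v,\nabla w)=(\operatorname{curl}v,\operatorname{curl}w)+(\operatorname{div}v,\operatorname{div}w),\\
Qw=-\nabla N\operatorname{div}w,\qquad \|Qw\|\le c\|\operatorname{div}w\|.
\end{gathered}\tag{2.1}
$$
On the strips $\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<\delta\}$ we use the standard inequality
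$$
\|v\|_{L^2(\Omega_\delta)}\le c\delta^{1/2}\|v\|_{H^1(\Omega)}. \tag{2.2}
$$

**Proposition 1.** There is a linear operator $\mathcal B$ which, for every $1<s<\infty$, maps the functions $g\in L^s(\Omega)$ with mean zero boundedly into $W^{1,s}_0(\Omega)^d$ and satisfies $\operatorname{div}\mathcal Bg=g$. Moreover, $\|\mathcal Bg\|\le c\|\nabla Ng\|$ for $g\in L^2_0$.

*Proof.* This is the Bogovskii operator. The last estimate follows from its boundedness from $H^1(\Omega)'$ to $L^2(\Omega)^d$; see [8]. ∎

**Proposition 2.** Let $\varphi\in H^1(\Omega)$ be harmonic with $\partial_\nu\varphi\in L^2(\Gamma)$. Then the nontangential maximal function of $\nabla\varphi$ has $L^2(\Gamma)$-norm at most $c\|\partial_\nu\varphi\|_{L^2(\Gamma)}$. In particular,
$$
\|\nabla\varphi\|_{L^2(\Omega_\delta)}\le c\delta^{1/2}\|\partial_\nu\varphi\|_{L^2(\Gamma)} .
$$

*Proof.* See [15], and [20] for domains of arbitrary topology. ∎

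The next lemma is a variant of an argument of Costabel [4].

**Lemma 3.** For $W\in X$ and $\delta>0$ there holds $\|PW\|_{L^2(\Omega_\delta)}\le c\delta^{1/2}\|\operatorname{curl}W\|$. In particular, $\|PW\|\le c\|\operatorname{curl}W\|$.

*Proof.* Extend $W$ by zero and take the solenoidal part of its Helmholtz decomposition in $\mathbb R^d$. Subtract its mean over $\Omega$ and call the result $w$. Plancherel's theorem and Poincaré's inequality give $\|w\|_{H^1(\Omega)}\le c\|\operatorname{curl}W\|$.

Since $W-w$ is a gradient on $\Omega$, we have $PW=Pw=w-\nabla\varphi$, where $\varphi$ is harmonic with $\partial_\nu\varphi=w\cdot\nu$. Now apply (2.2), the trace theorem and Proposition 2. ∎

For $\Lambda\ge1$ we define on $X$ the seminorm
$$
[w]_\Lambda^2=\Lambda\|Pw\|^2+\|\operatorname{curl}w\|^2 .
$$
The following theorem will be applied both to the consistency error and to the dual function for the pressure.

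**Theorem 4.** For $W\in X$ and $\Lambda\ge1$ there is $W_\Lambda\in X$ with
$$
\operatorname{div}W_\Lambda=\operatorname{div}W,\qquad [W_\Lambda]_\Lambda\le c\Lambda^{1/4}\|\operatorname{curl}W\| .
$$

*Proof.* Put $\delta=\Lambda^{-1/2}$, $v=PW$ and $\chi=\min\{1,(\operatorname{dist}(\cdot,\Gamma)/\delta-1)_+\}$. By interior regularity, $\chi v\in X$. The function $g=\operatorname{div}(\chi v)=\nabla\chi\cdot v$ satisfies $(g,\varphi)=((1-\chi)v,\nabla\varphi)$ for all $\varphi\in H^1(\Omega)$. Hence
$$
\delta\|g\|+\|\nabla Ng\|\le2\|v\|_{L^2(\Omega_{2\delta})}.
$$
The field $W_\Lambda=W-\chi v+\mathcal Bg$ has the required divergence, and
$$
PW_\Lambda=P\big((1-\chi)v+\mathcal Bg\big),\qquad
\operatorname{curl}W_\Lambda=(1-\chi)\operatorname{curl}W-\nabla\chi\times v+\operatorname{curl}\mathcal Bg .
$$
Proposition 1 yields $[W_\Lambda]_\Lambda\le\|\operatorname{curl}W\|+c\delta^{-1}\|v\|_{L^2(\Omega_{2\delta})}$. The claim follows from Lemma 3. ∎

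For $\lambda\in\mathbb C$ and $v,w\in X$ we set
$$
a_\lambda(v,w)=\lambda(Pv,w)+(\operatorname{curl}v,\operatorname{curl}w).
$$
The remaining two results of this section are needed only for (1.5).

**Proposition 5.** Let $\Gamma$ be of class $C^3$ and let $\beta>1/2$. Then there is $c_\beta$ such that all $U\in X\cap H^2(\Omega)^d$ satisfy
$$
\|(\Delta P-P\Delta)U\|^2\le\beta\|\Delta U\|^2+c_\beta\|\nabla U\|^2 .
$$

*Proof.* This is the commutator estimate of Liu, Liu and Pego [17]. ∎

**Lemma 6.** Let $\Gamma$ be of class $C^3$. There is $\lambda_0>0$ with the following property. If $\operatorname{Re}\lambda\ge0$, $|\lambda|\ge\lambda_0$, and $v\in X$ satisfies $a_\lambda(v,w)=0$ for all $w\in V$, then $\|Pv\|^2\le\frac74\|Qv\|^2$.

*Proof.* Let $U\in V\cap H^2(\Omega)^d$ solve the Stokes resolvent problem $\bar\lambda U-P\Delta U=Pv$. Then
$$
\|Pv\|^2=a_\lambda(v,U)+(Qv,Q\Delta U)\le\|Qv\|\,\|Q\Delta U\|. \tag{2.3}
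$$
Taking norms in the equation for $U$ gives $|\lambda|^2\|U\|^2+\|P\Delta U\|^2\le\|Pv\|^2$. It follows that $\|\nabla U\|^2\le|\lambda|^{-1}\|Pv\|^2$.

We have $(\Delta P-P\Delta)U=Q\Delta U$ and $\|\Delta U\|^2=\|P\Delta U\|^2+\|Q\Delta U\|^2$. Proposition 5 with $\beta=3/5$ therefore gives
$$
\|Q\Delta U\|^2\le\tfrac32\|P\Delta U\|^2+c\|\nabla U\|^2\le\big(\tfrac32+c|\lambda|^{-1}\big)\|Pv\|^2 .
$$
Insert this into (2.3) and choose $\lambda_0$ large. ∎

## 3 Weighted estimates for the pressure update

In this section $\varepsilon^2\in\{2\tau/3,\tau\}$. We define the self-adjoint contraction
$$
M=(I+\varepsilon^{-2}N)^{-1}\quad\text{on }L^2_0 .
$$
By (2.1), the last two lines of (1.2) are equivalent to
$$
u^n=P\tilde u^n,\qquad \operatorname{div}\tilde u^n+M(p^n-p^{n-1})=0. \tag{3.1}
$$
For $q\in H^1(\Omega)\cap L_0^2$, the function $y=Mq$ solves
$$
(\nabla y,\nabla\varphi)+\varepsilon^{-2}(y,\varphi)=(\nabla q,\nabla\varphi)\quad\text{for all }\varphi\in H^1(\Omega). \tag{3.2}
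$$
Thus $\psi=q-y$ satisfies $-\varepsilon^2\Delta\psi=y$ in $\Omega$ and $\partial_\nu\psi=0$ on $\Gamma$.

**Lemma 7.** Let $\omega$ be a positive Lipschitz function on $\bar\Omega$ with $2\varepsilon|\nabla\omega|\le\omega$. Then $y=Mq$ satisfies
$$
\|\omega\nabla y\|+\varepsilon^{-1}\|\omega y\|\le c\|\omega\nabla q\|. \tag{3.3}
$$
If $q\in H^2(\Omega)$, then also
$$
\|\omega\nabla y\|+\varepsilon^{-1}\|\omega y\|\le c\big(\varepsilon\|\omega\Delta q\|+\varepsilon^{1/2}\|\omega\partial_\nu q\|_{L^2(\Gamma)}\big). \tag{3.4}
$$
The constants do not depend on $\omega$.

*Proof.* Let $Y^2=\|\omega\nabla y\|^2+\varepsilon^{-2}\|\omega y\|^2$ and take $\varphi=\omega^2y$ in (3.2). The left-hand side is at least
$$
Y^2-\varepsilon^{-1}\|\omega\nabla y\|\|\omega y\|\ge Y^2/2 .
$$
The right-hand side is at most $2\|\omega\nabla q\|Y$, which proves (3.3).

For $q\in H^2(\Omega)$, the right-hand side equals $-(\Delta q,\omega^2y)+(\partial_\nu q,\omega^2y)_\Gamma$. The multiplicative trace inequality gives $\|\omega y\|_{L^2(\Gamma)}^2\le c\|\omega y\|\|\omega y\|_{H^1(\Omega)}\le c\varepsilon Y^2$. This proves (3.4). ∎

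For a closed set $\Sigma\subset\Gamma$ let $\rho=\operatorname{dist}(\cdot,\Sigma)$, with $\rho\equiv1$ if $\Sigma=\emptyset$. We call $\Sigma$ *admissible* if $\Gamma$ is of class $C^{1,1}$ near each point of $\Gamma\setminus\Sigma$, and if $\rho\nu$, extended by zero to $\Sigma$, is Lipschitz on $\Gamma$. There are three basic examples.

- If $\Gamma$ is of class $C^{1,1}$, then $\Sigma=\emptyset$ is admissible.
- For a Lipschitz polygon or polyhedron, the set of vertices or the union of the closed edges, respectively, is admissible. Indeed, $\nu$ is constant on each face, and $\rho(x)+\rho(x')\le c|x-x'|$ for points on different faces.
- The set $\Sigma=\Gamma$ is always admissible.

Fix an admissible $\Sigma$. We extend $\rho\nu$ to a Lipschitz field on $\bar\Omega$ and divide by $\rho$. This gives an extension of $\nu$ to $\bar\Omega\setminus\Sigma$ with
$$
|\nu|\le c,\qquad|\nabla\nu|\le c/\rho. \tag{3.5}
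$$
Following [21], we regularize the distance, and we introduce a weighted norm on $H^2(\Omega)\cap L_0^2$:
$$
\tilde\rho=\sqrt{\rho^2+\tau},\qquad |q|_\tau=\|\nabla^2q\|+\|\tilde\rho^{-1}\nabla q\| .
$$
The weight $\omega=\tilde\rho^{-1}$ satisfies $|\nabla\omega|/\omega\le\rho/(\rho^2+\tau)\le1/(2\varepsilon)$. Hence (3.3) gives the weighted stability estimate
$$
\|\tilde\rho^{-1}\nabla\psi\|+\varepsilon^{-1}\|\tilde\rho^{-1}y\|\le c|q|_\tau. \tag{3.6}
$$

The next lemma controls tangential derivatives of $\psi$. We write $\partial_Z=Z\cdot\nabla$.

**Lemma 8.** Let $Z$ be a Lipschitz vector field on $\bar\Omega$ that vanishes near $\Sigma$ and is tangential on $\Gamma$. Assume $|Z|\le c$ and $|\nabla Z|\le c/\tilde\rho$. Then, for $q\in H^2(\Omega)\cap L^2_0$ and $\psi=q-Mq$,
$$
\|\nabla\partial_Z\psi\|\le c|q|_\tau .
$$

*Proof.* By local regularity for the Neumann problem [10], $\psi$ belongs to $H^2$ up to the boundary away from $\Sigma$. Thus $\partial_Z\psi$ and $\partial_Zy$ belong to $H^1(\Omega)$.

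Put $A=\nabla Z+\nabla Z^{\mathsf T}-(\operatorname{div}Z)I$. For $\varphi\in C^\infty(\bar\Omega)$, the product rule and the divergence theorem give
$$
(\nabla\partial_Z\psi,\nabla\varphi)+(\nabla\psi,\nabla\partial_Z\varphi)=(A\nabla\psi,\nabla\varphi).
$$
There is no boundary term because $Z\cdot\nu=0$. For the same reason, (3.2) implies
$$
(\nabla\psi,\nabla\partial_Z\varphi)=\varepsilon^{-2}(y,\partial_Z\varphi)=-\varepsilon^{-2}(\partial_Zy+y\operatorname{div}Z,\varphi).
$$
Using $\psi=q-y$, we obtain
$$
(\nabla\partial_Zy,\nabla\varphi)+\varepsilon^{-2}(\partial_Zy,\varphi)=(\nabla\partial_Zq-A\nabla\psi,\nabla\varphi)-\varepsilon^{-2}(y\operatorname{div}Z,\varphi).
$$
By density we may take $\varphi=\partial_Zy$. This yields
$$
\|\nabla\partial_Zy\|\le\|\nabla\partial_Zq\|+\|A\nabla\psi\|+\varepsilon^{-1}\|y\operatorname{div}Z\| .
$$
Each term on the right is at most $c|q|_\tau$, by the assumptions on $Z$ and (3.6). ∎

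For a pressure in $H^1(\Omega)$, (3.3) gives only $\|\nabla\mathcal BMq\|\le c\tau^{1/2}\|\nabla q\|$, which corresponds to the rate 3/2. The following theorem supplies the missing half order.

**Theorem 9.** There is a linear operator $L:H^2(\Omega)\cap L_0^2\to X$ with
$$
\operatorname{div}Lq=Mq,\qquad\|\operatorname{curl}Lq\|\le c\tau|q|_\tau .
$$

*Proof.* Let $\chi=\min\{1,(\rho/\sqrt\tau-1)_+\}$. Then $|\nabla\chi|\le c/\tilde\rho$ and $1-\chi\le c\varepsilon/\tilde\rho$. By (3.5), Lemma 8 applies to the rows of $\chi(I-\nu\otimes\nu)$. Hence
$$
v=\chi(I-\nu\otimes\nu)\nabla\psi\quad\text{satisfies}\quad\|\nabla v\|\le c|q|_\tau .
$$
The field $w=\chi\nabla\psi-v=\chi(\nu\cdot\nabla\psi)\nu$ belongs to $X$, since $\partial_\nu\psi=0$ on $\Gamma$. Moreover,
$$
\operatorname{curl}w=\nabla\chi\times\nabla\psi-\operatorname{curl}v,
$$
$$
g:=\operatorname{div}w-\Delta\psi=\nabla\chi\cdot\nabla\psi+(1-\chi)\varepsilon^{-2}y-\operatorname{div}v .
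$$
Estimate (3.6) shows that $\|\operatorname{curl}w\|+\|g\|\le c|q|_\tau$. The function $g$ has mean zero, so we may set $Lq=-\varepsilon^2(w-\mathcal Bg)$. Then $\operatorname{div}Lq=-\varepsilon^2\Delta\psi=Mq$, and the bound follows from Proposition 1. ∎

## 4 Stability of the time discretization

From now on $\varepsilon^2=2\tau/3$ unless stated otherwise. We use generating functions with variable $\zeta$ and put
$$
z=1-\zeta,\qquad\lambda=\frac{z+z^2/2}{\tau},\qquad\Lambda=1+|\lambda|,
$$
$$
\mathcal U_\eta=\{\zeta\ne1:\ |\zeta|<1+\eta,\ |\arg z|<\pi/2+\eta\}.
$$
The A-stability of BDF2 means that $\operatorname{Re}\lambda\ge0$ for $|\zeta|\le1$. For small $\eta>0$, we have $|\arg\lambda|\le3\pi/4$ on $\mathcal U_\eta$, and $|\lambda|$ is comparable to $|z|/\tau$ there.

Both schemes lead to the problem of finding $(e,\xi)\in X\times L^2_0$ with
$$
\begin{aligned}
a_\lambda(e,w)-(\xi,\operatorname{div}w)&=F(w)\quad\text{for all }w\in X,\\
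z^k\xi+(I+\mu N)\operatorname{div}(e-W)&=0 .
\end{aligned}\tag{4.1}
$$
Here $(k,\mu)=(1,\varepsilon^{-2})$ for (1.2), and $(k,\mu)=(2,\lambda)$ for (1.5). The data are $W\in X$ and an antilinear functional $F$. We denote by $\|F\|_\Lambda$ the best constant in $|F(w)|\le\|F\|_\Lambda[w]_\Lambda$, and assume that it is finite.

**Theorem 10.** If $k=2$, assume that $\Gamma$ is of class $C^3$ and that $\tau\le\tau_0$ for a sufficiently small $\tau_0=\tau_0(\Omega)$. There is $\eta>0$, independent of $\tau$, such that (4.1) is uniquely solvable for every $\zeta\in\mathcal U_\eta$. The solution operator is holomorphic in $\zeta$, and
$$
\Lambda^{1/2}\|e-W\|+\|\nabla(e-W)\|+[e]_\Lambda+\Lambda^{-1/4}\|\xi\|\le c\big(\|F\|_\Lambda+[W]_\Lambda\big). \tag{4.2}
$$

*Proof.* Define
$$
m(v,w)=(\operatorname{div}v,\operatorname{div}w)+\mu(Qv,Qw),\qquad b=a_\lambda+z^{-k}m,
$$
$$
\|v\|_\zeta^2=[v]_\Lambda^2+|z|^{-k}\big(\|\operatorname{div}v\|^2+|\mu|\|Qv\|^2\big).
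$$
After elimination of $\xi$, the field $v=e-W$ solves
$$
b(v,w)=F(w)-a_\lambda(W,w)\quad\text{for all }w\in X. \tag{4.3}
$$
We claim that
$$
\sup_{0\ne w\in X}\frac{|b(v,w)|}{\|w\|_\zeta}\ge c\|v\|_\zeta\quad\text{for all }v\in X,\ \zeta\in\mathcal U_\eta. \tag{4.4}
$$

*Step 1: small $|z|$.* Let $v_1=\mathcal B\operatorname{div}v$. Proposition 1, (2.1) and $|\lambda|\le C|\mu|$ give $[v_1]_\Lambda\le C|z|^{k/2}\|v\|_\zeta$. The arguments of $\lambda$ and $\mu$ lie in $[-3\pi/4,3\pi/4]$. Together with Lemma 3, this gives
$$
|a_\lambda(v,v)|+|z^{-k}m(v,v)|\ge c\|v\|_\zeta^2 .
$$
For numbers $\alpha_0,\alpha_1$ of modulus one, put $w=\alpha_0v+(\alpha_1-\alpha_0)v_1$. Then $\operatorname{div}w=\alpha_1\operatorname{div}v$ and $\|w\|_\zeta\le C\|v\|_\zeta$. Since $m$ depends only on the divergences of its arguments,
$$
b(v,w)=\bar\alpha_0a_\lambda(v,v)+\bar\alpha_1z^{-k}m(v,v)+(\bar\alpha_1-\bar\alpha_0)a_\lambda(v,v_1).
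$$
Choose $\alpha_0,\alpha_1$ so that the first two terms are nonnegative. The third is at most $C|z|^{k/2}\|v\|_\zeta^2$ in modulus. This proves (4.4) for $|z|\le z_0$, where $z_0>0$ depends only on $\Omega$.

For $|z|\ge z_0/2$, the norm $\|v\|_\zeta$ is uniformly equivalent to $\tau^{-1/2}\|v\|+\|\nabla v\|$. With respect to this norm, $b$ is Lipschitz in $\zeta$, uniformly in $\tau$. It therefore suffices to prove (4.4) for $|\zeta|\le1$, $|z|\ge z_0/2$, and then to decrease $\eta$. In this range $\operatorname{Re}z\ge|z|^2/2$, so $|\arg z|\le\pi/2-c$.

*Step 2: the remaining range for $k=1$.* The number $b(v,v)$ is a combination of $\lambda$, $1$ and $z^{-1}$ with nonnegative coefficients. These three numbers lie in a sector of opening at most $\pi-c$. Hence $|b(v,v)|\ge c\|v\|_\zeta^2$.

*Step 3: the remaining range for $k=2$.* Choose $\tau_0$ so small that $|\lambda|\ge\lambda_0$ throughout the range. By symmetry we may assume $\operatorname{Im}z\ge0$. Then $\arg z^2\in[0,\pi-c]$ and $\arg\lambda\in[0,\pi/2]$.

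For $\zeta=\mathrm e^{\mathrm i\theta}$ we have $\operatorname{Re}z^2=2\cos^2\theta-2\cos\theta$. By the minimum principle,
$$
\operatorname{Re}z^2\ge-\tfrac12\quad\text{for }|\zeta|\le1. \tag{4.5}
$$
Let $V_\lambda=\{v\in X:a_\lambda(v,w)=0\text{ for all }w\in V\}$. For $v\in V_\lambda$ we write
$$
z^2b(v,v)=\|\operatorname{div}v\|^2+z^2\|\operatorname{curl}v\|^2+\lambda\big(\|Qv\|^2+z^2\|Pv\|^2\big).
$$
By (4.5) and Lemma 6, the last bracket has real part at least $\frac18\|Qv\|^2\ge c\|v\|^2$. Its imaginary part lies between $0$ and $4\|v\|^2$. Hence all three terms lie in a sector $0\le\arg\le\pi-c$, and $|b(v,v)|\ge c\|v\|_\zeta^2$ on $V_\lambda$.

The same bound holds on $V$, where $b=a_\lambda$. By the Lax–Milgram theorem on $V$, every $v\in X$ decomposes as $v=v_0+v_1$ with $v_0\in V$ and $v_1\in V_\lambda$. The identities
$$
b(v_0,v_0)=b(v,v_0),\qquad b(v_1,v_1)=b(v,v_1)-b(v_0,v_1)
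$$
bound first $\|v_0\|_\zeta$ and then $\|v_1\|_\zeta$ by the supremum in (4.4). This completes the proof of (4.4).

*Step 4: conclusion.* The adjoint of $b$ is the form belonging to $\bar\zeta$. Thus (4.3) is uniquely solvable, its solution operator is holomorphic, and $\|v\|_\zeta\le c(\|F\|_\Lambda+[W]_\Lambda)$. This bounds the first three terms in (4.2).

The pressure is estimated by duality. With the field $w=(\mathcal B\xi)_\Lambda$ from Theorem 4,
$$
\|\xi\|^2=a_\lambda(e,w)-F(w)\le c\Lambda^{1/4}\big([e]_\Lambda+\|F\|_\Lambda\big)\|\xi\| .
$$
This gives the last term in (4.2). ∎

The operator $I+\mu N$ is the Cahouet–Chabard preconditioner [3]. The simultaneous use of both bounds on $\mathcal B$ in Step 1 is known from its analysis [19]. We return to the time domain by the usual contour argument; cf. [18, 7].

**Lemma 11.** Let $K(\zeta)=\sum_{n\ge0}K_n\zeta^n$ be holomorphic on $\mathcal U_\eta$ with values in a Banach space. Assume $\|K(\zeta)\|\le\Lambda^\alpha$ for some $\alpha\in\mathbb R$. Then, for $t_n\le T$,
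$$
\|K_n\|\le c\tau\,t_{n+1}^{-1-\alpha},\qquad\Big\|\sum_{j=0}^nK_j\Big\|\le c\,t_{n+1}^{-\alpha}.
$$
For $\alpha\le0$, the first constant is independent of $T$.

*Proof.* Apply Cauchy's formula to $K$ and to $K/z$ on the boundary of $\mathcal U_{\eta/2}\setminus\{|z|\le\eta/(4n+4)\}$. There $\Lambda^\alpha\le c(|z|/\tau)^\alpha$, where $t_n\le T$ is needed only if $\alpha>0$. On the small arc, $|\zeta|^{-n-1}\le c$. On the rest of the contour, $|\zeta|\ge\mathrm e^{c|z|}$. Hence
$$
\oint|z|^\beta|\zeta|^{-n-1}|d\zeta|\le c_\beta(n+1)^{-1-\beta}\quad\text{for every }\beta\in\mathbb R.
$$
Take $\beta=\alpha$ and $\beta=\alpha-1$. ∎

## 5 Error estimates

Let $(u,p)$ solve (1.1) with $u\in C^3([0,T];L^2(\Omega)^d)\cap C^2([0,T];V)$, and let $E_u$ be the norm of $u$ in this space. For the scheme (1.2) we set
$$
e^n=u(t_n)-\tilde u^n,\qquad\xi^n=p(t_n)-p^n,\qquad q^n=p(t_n)-p(t_{n-1}),
$$
with $e^n=0$ and $\xi^n=0$ for $n\le0$. Note that $Pe^n=u(t_n)-u^n$.

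**Theorem 12.** Let $\Sigma$ be admissible, let $p\in C^2([0,T];H^2(\Omega))$, and put
$$
E=E_u+\max_{0\le t\le T}\big(|\partial_tp(t)|_\tau+|\partial_t^2p(t)|_\tau\big).
$$
Then, for $0<t_n\le T$,
$$
t_n^{1/4}\|\operatorname{curl}e^n\|+t_n^{1/2}\|\xi^n\|\le c\tau^2E. \tag{5.1}
$$
For $n\ge2$ we also have
$$
\|D_\tau Pe^n\|\le c\tau^2|\ln\tau|\,t_n^{-1}E. \tag{5.2}
$$
The constants depend only on $\Omega$, $\Sigma$ and $T$.

*Proof.* Insert the last two lines of (1.2) into the first, subtract the result from (1.1), and use (3.1). For $n\ge2$ and $w\in X$ this gives
$$
(D_\tau Pe^n,w)+(\operatorname{curl}e^n,\operatorname{curl}w)-(\xi^n,\operatorname{div}w)=(r^n,w), \tag{5.3}
$$
$$
\operatorname{div}e^n+M(\xi^n-\xi^{n-1})=\operatorname{div}W^n. \tag{5.4}
$$
Here $W^n=Lq^n$ and $r^n=D_\tau u(t_n)-\partial_tu(t_n)$. We have $r^n=Pr^n$ and $\|r^n\|\le c\tau^2E$.

*Step 1: the first time step.* Let $M_1$ and $L_1$ be the operators of Section 3 for $\varepsilon^2=\tau$. The truncation error $r=(u(\tau)-u(0))/\tau-\partial_tu(\tau)$ belongs to $V$, and $\|\nabla r\|\le c\tau E$. The field $\bar e=e^1-\tau r$ satisfies
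$$
a_{1/\tau}(\bar e,w)-(\xi^1,\operatorname{div}w)=-\tau(\operatorname{curl}r,\operatorname{curl}w),\qquad\operatorname{div}\bar e+M_1\xi^1=\operatorname{div}\bar W,
$$
where $\bar W=(L_1q^1)_{1/\tau}$. Theorems 4 and 9 give $[\bar W]_{1/\tau}\le c\tau^{7/4}E$. Testing with $w=\bar e-\bar W$ yields
$$
[\bar e]_{1/\tau}^2+(M_1\xi^1,\xi^1)\le c\tau^{7/2}E^2 .
$$
Since $M\le M_1$, the function $g=M\xi^1$ satisfies
$$
\|g\|^2+\varepsilon^{-2}\|\nabla Ng\|^2=(M\xi^1,\xi^1)\le c\tau^{7/2}E^2 .
$$
Therefore (5.3) and (5.4) also hold for $n=1$, with
$$
r^1=\tfrac32r+\tfrac1{2\tau}P\bar e,\qquad W^1=\bar e+\mathcal Bg,\qquad[\bar e]_{1/\tau}+[W^1]_{1/\tau}\le c\tau^{7/4}E. \tag{5.5}
$$

Extend the data by zero for $t_n>T$. Consider (4.1) with $k=1$ and data $F=\sum_{n\ge1}(r^n,\cdot)\zeta^{n-1}$, $W=\sum_{n\ge1}W^n\zeta^{n-1}$. The Taylor coefficients of its solution $(e,\xi)$ satisfy (5.3) and (5.4). Each step of this recursion is the uniquely solvable problem at $\zeta=0$, so the coefficient of $\zeta^{n-1}$ is $(e^n,\xi^n)$. By linearity, we may estimate three groups of data separately.

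*Step 2: the data $W^n$ for $n\ge2$.* Take $F=0$ and $W=Lq$ in (4.1). The solution depends only on $\operatorname{div}W$, so we may replace $W$ by $W_\Lambda$ in (4.2). Theorems 4 and 9 give
$$
\|\operatorname{curl}e\|+\Lambda^{-1/4}\|\xi\|+\Lambda^{-1/2}\|\lambda Pe\|\le c\tau\Lambda^{1/4}|q|_\tau .
$$
Let $S_n$ be the partial sums of the Taylor coefficients of the operator $q\mapsto\xi$. By Lemma 11, $\|S_nq\|\le c\tau t_{n+1}^{-1/2}|q|_\tau$. Summation by parts shows that the contribution to $\xi^n$ is
$$
S_{n-2}q^2+\sum_{j=3}^nS_{n-j}(q^j-q^{j-1}).
$$
Since $|q^2|_\tau\le\tau E$ and $|q^j-q^{j-1}|_\tau\le\tau^2E$, its norm is at most $c\tau^2t_n^{-1/2}E$. In the same way, the contributions to $\operatorname{curl}e^n$ and $D_\tau Pe^n$ are bounded by $c\tau^2t_n^{-1/4}E$ and $c\tau^2t_n^{-3/4}E$.

*Step 3: the data $r^n$ for $n\ge2$.* If $F=(h,\cdot)$ with $h=Ph$, then $\|F\|_\Lambda\le\Lambda^{-1/2}\|h\|$. By (4.2) and Lemma 11, the contributions to $\operatorname{curl}e^n$, $\xi^n$ and $D_\tau Pe^n$ are bounded by
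$$
c\tau^2E\cdot\tau\sum_{j=1}^nt_j^{-\beta}\quad\text{with }\beta=\tfrac12,\ \tfrac34,\ 1,
$$
respectively. This is at most $c\tau^2E$ in the first two cases, and at most $c\tau^2|\ln\tau|E$ in the third.

*Step 4: the data $r^1$ and $W^1$.* Since $\tau\Lambda\le c$, (5.5) implies
$$
\big\|\tfrac1{2\tau}(P\bar e,\cdot)\big\|_\Lambda+[W^1]_\Lambda\le c(\tau\Lambda)^{-1/2}\tau^{7/4}E\le c\tau\Lambda^{-3/4}E .
$$
To treat the remaining term $\frac32r$, subtract $\frac32(1+\lambda)^{-1}r\in V$ from $e$. This replaces the functional $\frac32(r,\cdot)$ by
$$
w\mapsto\tfrac32(1+\lambda)^{-1}\big((r,w)-(\operatorname{curl}r,\operatorname{curl}w)\big),
$$
whose $\|\cdot\|_\Lambda$-norm is at most $c\tau\Lambda^{-1}E$. We apply (4.2) and add the subtracted field again. The result is
$$
\|\operatorname{curl}e\|\le c\tau\Lambda^{-3/4}E,\qquad\|\xi\|\le c\tau\Lambda^{-1/2}E,\qquad\|\lambda Pe\|\le c\tau E .
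$$
By Lemma 11, the three contributions are bounded by $c\tau^2E$ times $t_n^{-1/4}$, $t_n^{-1/2}$ and $t_n^{-1}$. Adding Steps 2–4 proves (5.1) and (5.2). ∎

**Corollary 13.** Let $p\in C^2([0,T];H^2(\Omega))$. Define $\ell_\tau$ as follows.

1. If $\Gamma$ is of class $C^{1,1}$, let $\ell_\tau=1$.
2. If $\Omega$ is a Lipschitz polygon or polyhedron and also $p\in C^2([0,T];W^{1,\infty}(\Omega))$, let $\ell_\tau=|\ln\tau|^{1/2}$.
3. For an arbitrary Lipschitz domain, let $\ell_\tau=\tau^{-1/4}$.

Then, with constants depending on $\Omega$, $T$ and the stated norms of the solution,
$$
t_n^{1/2}\|p(t_n)-p^n\|+t_n^{1/4}\|\operatorname{curl}(u(t_n)-u^n)\|\le c\tau^2\ell_\tau,
$$
$$
\|u(t_n)-\tilde u^n\|_{H^1(\Omega)}\le c\big(\tau^{7/4}+t_n^{-1/2}\tau^2\ell_\tau\big).
$$
If $\Omega$ is convex or of class $C^{1,1}$, then also $\|u(t_n)-u^n\|_{H^1(\Omega)}\le c\,t_n^{-1/4}\tau^2\ell_\tau$.

*Proof.* Use the three admissible sets of Section 3. In the second case, $\|\tilde\rho^{-1}\|^2\le c|\ln\tau|$. In the third, summation of (2.2) over dyadic strips gives $\|\tilde\rho^{-1}\nabla q\|\le c\tau^{-1/4}\|q\|_{H^2(\Omega)}$. Thus $E\le c\ell_\tau$ in every case, which proves the first estimate.

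By (3.4) with $\omega=1$, we have $\|Mq^n\|\le c\tau^{7/4}$. The second estimate now follows from (2.1) and $\operatorname{div}e^n=M(q^n-\xi^n+\xi^{n-1})$, with $M_1$ in place of $M$ if $n=1$.

On convex and on $C^{1,1}$ domains, $\|Pe^n\|_{H^1(\Omega)}\le c(\|Pe^n\|+\|\operatorname{curl}e^n\|)$; see [1, 9]. Together with Lemma 3, this proves the last estimate. ∎

We turn to the consistent splitting scheme. If $e^n=u(t_n)-u^n$ and $\xi^n=p(t_n)-p^n$ denote its errors, then for $n\ge2$ they satisfy (5.3) and
$$
\xi^n-2\xi^{n-1}+\xi^{n-2}+\operatorname{div}e^n+ND_\tau\operatorname{div}e^n=s^n, \tag{5.6}
$$
where $s^n=q^n-q^{n-1}$.

**Theorem 14.** Let $\Gamma$ be of class $C^3$ and let $\tau\le\tau_0(\Omega)$.

1. Let $(e^n,\xi^n)\in X\times L_0^2$ vanish for $n\le0$ and satisfy (5.3) and (5.6) for $n\ge1$, with arbitrary $r^n\in PL^2(\Omega)^d$ and $s^n\in H^1(\Omega)\cap L_0^2$. Put $d_j=\|r^j\|+\|\nabla s^j\|$. Then, with $c$ depending only on $\Omega$,
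$$
\|e^n\|\le c\tau\sum_{j=1}^nd_j,\qquad
\|\nabla e^n\|\le c\tau\sum_{j=1}^n\frac{d_j}{t_{n+1-j}^{1/2}},\qquad
\|\xi^n\|\le c\tau\sum_{j=1}^n\frac{d_j}{t_{n+1-j}^{3/4}} .
$$
2. Let $p\in C^2([0,T];H^1(\Omega))$. Start (1.5) with $u^0=u(0)$, $p^0=p(0)$, and take for $(u^1,p^1)$ the pair $(\tilde u^1,p^1)$ from the first step of (1.2). Then, for $0<t_n\le T$,
$$
\|u(t_n)-u^n\|+t_n^{1/2}\|\nabla(u(t_n)-u^n)\|+t_n^{3/4}\|p(t_n)-p^n\|\le c\tau^2 .
$$
If $u^1$ and $p^1$ are exact, the powers of $t_n$ can be omitted.

*Proof.* 1. Let $r$ and $s$ be the generating functions of the data, truncated after the index under consideration. We obtain (4.1) with $k=2$, $F=(r,\cdot)$ and $W=\mathcal Bg$, where $g=(I+\lambda N)^{-1}s$. We have
$$
\|g\|^2+\lambda\|\nabla Ng\|^2=(\nabla s,\nabla Ng),\qquad\|\nabla Ng\|\le c\|g\| .
$$
Since $|\arg\lambda|\le3\pi/4$, Proposition 1 gives $\Lambda^{1/2}\|W\|+\|\nabla W\|\le c\Lambda^{-1/2}\|\nabla s\|$. Hence (4.2) yields
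$$
\Lambda\|e\|+\Lambda^{1/2}\|\nabla e\|+\Lambda^{1/4}\|\xi\|\le c(\|r\|+\|\nabla s\|).
$$
Now apply Lemma 11 with $\alpha=-1$, $-\frac12$ and $-\frac14$.

2. Taylor's formula gives $d_j\le c\tau^2$ for $j\ge2$. Let $r$ now be the truncation error of the first step, as in Theorem 12. Then $\tau^{-1}e^1-\Delta e^1=r-\nabla q^1$, and therefore $\|e^1\|\le c\tau^2$. Equations (5.3) and (5.6) hold for $n=1$ with
$$
r^1=r+\tfrac1{2\tau}Pe^1,\qquad s^1=q^1+\tfrac1{2\tau}N\operatorname{div}e^1 .
$$
Thus $d_1\le c\tau$. For exact starting values, $d_1=0$. In both cases the assertion follows from the first part. ∎

## 6 Sharpness of the estimates

We return to the scheme (1.2). Let $\Omega$ be a $C^{1,1}$ domain or a Lipschitz polygon or polyhedron. Let $u$ be as in Section 5 and let $p\in C^2([0,T];C^2(\bar\Omega))$. We fix $t\in(0,T]$, put $q=\partial_tp(t)$, and let $\tau=t/n$ with $n\to\infty$. By (5.4) and Corollary 13,
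$$
\operatorname{div}e^n=\tau Mq+Mh,\qquad\|h\|\le c\tau^2|\ln\tau|^{1/2}, \tag{6.1}
$$
where $h=q^n-\tau q-\xi^n+\xi^{n-1}$.

**Theorem 15.** If $\partial_\nu q\not\equiv0$, then $c\tau^{7/4}\le\|u(t)-\tilde u^n\|_{H^1(\Omega)}\le C\tau^{7/4}$ for all sufficiently small $\tau$.

*Proof.* The upper bound is contained in Corollary 13. By (6.1), it remains to show that $y=Mq$ satisfies $\|y\|\ge c\varepsilon^{3/2}$.

Choose $\varphi_0\in C^\infty(\bar\Omega)$ with $(\partial_\nu q,\varphi_0)_\Gamma=1$. For $K\ge1$ with $K\varepsilon\le1$, put
$$
\varphi=\varphi_0\big(1-\operatorname{dist}(\cdot,\Gamma)/(K\varepsilon)\big)_+ .
$$
Then $\|\varphi\|\le C(K\varepsilon)^{1/2}$ and $\|\nabla\varphi\|\le C(K\varepsilon)^{-1/2}$. By (3.4), $\|\nabla y\|\le C\varepsilon^{1/2}$. Equation (3.2) gives
$$
\varepsilon^{-2}(y,\varphi)=1-(\Delta q,\varphi)-(\nabla y,\nabla\varphi)\ge1-C(K\varepsilon)^{1/2}-CK^{-1/2}.
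$$
For a large fixed $K$ and small $\varepsilon$, the right-hand side is at least $1/2$. The Cauchy–Schwarz inequality completes the proof. ∎

**Theorem 16.** Let $\Omega$ be a Lipschitz polygon. Assume that $\nabla q\ne0$ at a vertex with interior angle $\vartheta\ne\pi$. Then, for every $\kappa>0$ and all sufficiently small $\tau$,
$$
\|p(t)-p^n\|\ge c\tau^2|\ln\tau|^{1/2},\qquad\|p(t)-p^n\|_{L^\infty(\Omega)}\ge c_\kappa\tau^{3/2+\kappa}.
$$

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. We may assume that the vertex is $0$ and that $\Omega$ coincides near $0$ with the sector $S=\{|\arg x|<\vartheta/2\}$. Fix $0<a<1/2$ and let $\tau^a\le\delta\le\tau^{a/2}$. All limits below are uniform in this range of $\delta$.

With a constant $\gamma\in\mathbb C$ to be chosen, define
$$
G_\delta(x)=\gamma\Big(\frac1{x+\delta}-\frac1{x+2\delta}\Big),\qquad g_1=\operatorname{Re}G_\delta,\qquad g_2=\operatorname{Im}G_\delta .
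$$
For small $\tau$, the function $G_\delta$ is holomorphic near $\bar\Omega$. With $\sigma=|x|+\delta$, it satisfies $|G_\delta|\le C\delta\sigma^{-2}$ and $|G_\delta'|\le C\delta\sigma^{-3}$ on $\Omega$.

Integration in polar coordinates gives
$$
\int_S\big((x+2)^{-2}-(x+1)^{-2}\big)\,dx_1dx_2=-\ln2\int_{-\vartheta/2}^{\vartheta/2}\mathrm e^{-2\mathrm i\theta}\,d\theta=-\ln2\,\sin\vartheta\ne0 .
$$
We have $\nabla q\cdot\nabla g_1=\operatorname{Re}\big(G_\delta'\,(\partial_1q+\mathrm i\partial_2q)\big)$. By scaling and dominated convergence, we can therefore fix $\gamma$ so that $(\nabla q,\nabla g_1)\to1$.

Estimate (3.4) with $\omega=\sigma^{-1}$ gives $\|\sigma^{-1}\nabla Mq\|\le C(\varepsilon/\delta)^{1/2}$. Since $\|\sigma\nabla g_1\|\le C$, it follows from (3.2) that
$$
(Mq,g_1)=\varepsilon^2(1+o(1)).
$$
The symmetry of $M$ and (3.3) give
$$
|(Mh,g_1)|\le C\varepsilon\|h\|\|\nabla g_1\|\le C(\varepsilon/\delta)\|h\|=o(\tau^2).
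$$
Using (6.1), integration by parts and the Cauchy–Riemann equations, we conclude that
$$
-(\operatorname{curl}e^n,g_2)=(\operatorname{div}e^n,g_1)=\tfrac23\tau^2(1+o(1)). \tag{6.2}
$$

Let $\bar g_2$ be the mean of $g_2$. Rotating the values of $\mathcal B(\bar g_2-g_2)$ by a right angle gives a field $w_\delta\in X$ with $\operatorname{curl}w_\delta=\bar g_2-g_2$. For $1<s<2$, Proposition 1 and the Sobolev inequality yield
$$
\|w_\delta\|+\|\nabla w_\delta\|_{L^s(\Omega)}\le C_s\|G_\delta\|_{L^s(\Omega)}\le C_s\delta^{2/s-1}. \tag{6.3}
$$
By (5.2) and (6.3), $(D_\tau Pe^n-r^n,w_\delta)=o(\tau^2)$. We test (5.3) with $w_\delta$ and use (6.2). Since $\operatorname{curl}e^n$ has mean zero, we obtain for small $\tau$
$$
(\xi^n,\operatorname{div}w_\delta)\ge\tau^2/2. \tag{6.4}
$$

Sum (6.4) over the values $\delta=2^j\tau^a$ in the allowed range. There are at least $c|\ln\tau|$ of them. The sum of the functions $G_\delta$ telescopes, and its $L^2$-norm is at most $C|\ln\tau|^{1/2}$. By linearity of $\mathcal B$, the same bound holds for $\|\operatorname{div}\sum_\delta w_\delta\|$. This proves the first estimate.

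Finally, (6.3) and (6.4) with $\delta=\tau^a$ give $\|\xi^n\|_{L^\infty(\Omega)}\ge c\tau^{2-a(2/s-1)}$. Choosing $a$ close to $1/2$ and $s$ close to $1$ proves the second estimate. ∎

The hypotheses on $q$ in both theorems hold for the polynomial solution $u=0$, $p=t(x_1-\bar x_1)$ with $f=\nabla p$, where $\bar x_1$ is the mean of $x_1$. The loss of accuracy at corners is thus produced by the splitting and does not require a singularity of the exact solution. For numerical boundary layers of projection methods at flat walls, see [5, 6].
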